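\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Lw}{\mathcal{L}^1_{w^*}(\lambda,E^*)}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Property (V) for $C(\Omega,E)$]{A short proof of Pe{\l}czy\'nski's
property (V) for spaces of continuous vector-valued functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Randrianantoanina's theorem that, for a compact
Hausdorff space $\Omega$ and a separable Banach space $E$, property (V) holds
for $C(\Omega,E)$ exactly when it holds for $E$. The proof does not use
Talagrand's dichotomy, transfinite induction, liftings or analytic sets.
\end{abstract}

\maketitle

\section{Introduction}

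An operator between Banach spaces is unconditionally converging if it is not an
isomorphism on any copy of $c_0$. A Banach space has property (V) if all
unconditionally converging operators defined on it are weakly compact.
Pe{\l}czy\'nski \cite{P} introduced this property, established it for
$C(\Omega)$ with $\Omega$ compact Hausdorff, and asked whether it passes from
$E$ to the space $C(\Omega,E)$ of continuous $E$-valued functions. Cembranos,
Kalton, E.~Saab and P.~Saab \cite{CKSS} showed that it does when $E$ has
property (u) and does not contain $\ell^1$. Randrianantoanina \cite{R1} then
settled the question for all separable $E$. See \cite{OS} for a recent account
of related work.

The only proof of the separable case known to us is the one in \cite{R1}. It
starts from two theorems of Talagrand \cite{T}: the parametrized
$\ell^1$-dichotomy for vector measures, and the weak sequential completeness of
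$C(\Omega,E)^*$ when $E^*$ is weakly sequentially complete. It then proves a
second dichotomy, by a transfinite derivation of measurable families of closed
sets of operators $c_0\to E$, and ends with a measurable selection from an
analytic set.

Here we prove the same theorem without any of these steps. The central fact is
Proposition~\ref{key}: a sequence in a (V)-subset of $C(\Omega,E)^*$ has convex
combinations whose densities form a (V)-subset of $E^*$ at almost every point.
To obtain it, we attach to each finite sequence $s$ in a countable dense subset
of $E$ the set of points at which $s$ can be continued to an \emph{infinite}
series witnessing the contrary. A point of such a set stays in the
corresponding set when $s$ is suitably lengthened, so no derivation is needed.
It suffices to stabilize the outer measures of these countably many sets once,
and then to choose a series term by term.

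Several ingredients are borrowed. The stabilization of convex combinations
(Lemma~\ref{stab}), and its use together with Mazur's theorem, come from
Talagrand \cite{T}; see also \cite[Lemmas 1 and 2]{R2}. Testing weak compactness
through pointwise convergence of convex combinations follows \cite{T,U,DRS}, and
Lemma~\ref{null} is a known fact from that circle of ideas.
Proposition~\ref{ui} is essentially \cite[Proposition 2]{R1}, where it is traced
to Bombal, and Lemma~\ref{borel} plays the part of the Lusin argument in
\cite{R1}. Measurable hulls are used as in the classical proof that the Suslin
operation preserves measurability. All these auxiliary statements are proved
below.

For notation and for the classical theorems of Dunford--Pettis, Mazur and Vitali
we follow \cite{D,DU}.

\section{Definitions and preliminary results}

Throughout, $\Omega$ is a nonempty compact Hausdorff space, $E$ is a separable
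Banach space, and $D$ is a countable dense subset of $E$ containing $0$, with a
fixed enumeration. Scalars are real until the proof of Theorem~\ref{main}.

\begin{defn}
A series $\sum x_k$ in a Banach space $X$ is \emph{weakly unconditionally Cauchy}
(WUC) if $\sum|\langle x^*,x_k\rangle|<\infty$ for all $x^*\in X^*$. A set
$H\subset X^*$ is a \emph{(V)-subset} if
$\sup_{x^*\in H}|\langle x^*,x_k\rangle|\to0$ for every WUC series $\sum x_k$.
\end{defn}

A (V)-subset is bounded, as one sees by testing it on absolutely convergent
series. Its translates, its convex hull and its weak* closure are again
(V)-subsets. We use property (V) in the following standard form.

\begin{prop}[Pe{\l}czy\'nski \cite{P}]\label{pel}
Property {\rm(V)} for a Banach space $X$ is equivalent to the relative weak
compactness of all {\rm(V)}-subsets of $X^*$.
\end{prop}

\begin{defn}
A finite or infinite sequence $(x_i)$ in $E$ is \emph{admissible} if
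$\|\sum_{i\le n}a_ix_i\|<1$ for each of its initial segments $(x_1,\dots,x_n)$
and all $a_i\in[-1,1]$.
\end{defn}

Admissibility survives deleting terms and inserting zeros, and the admissible
$n$-tuples form an open subset of $E^n$. Recall that a series $\sum x_i$ in a
Banach space is WUC if and only if the sums $\sum_{i\le n}a_ix_i$ with
$|a_i|\le1$ form a bounded set.

We also recall the description of the dual of $C(\Omega,E)$; see
\cite{CM,Di}. It is the space $M(\Omega,E^*)$ of regular $E^*$-valued Borel
measures $m$ of finite variation $|m|$, with $\|m\|=|m|(\Omega)$. For
$U\subset\Omega$ open,
\begin{equation}\label{var}
|m|(U)=\sup\{\langle m,u\rangle: u\in C(\Omega,E),\ \|u\|\le1,\ u=0
\text{ off }U\}.
\end{equation}
Given a Radon probability $\lambda$ on $\Omega$, let $\Lw$ be the vector space
of maps $f:\Omega\to E^*$ such that $\langle f(\cdot),x\rangle$ is Borel for all
$x\in E$ and the Borel function $\|f(\cdot)\|$ is integrable. Each such $f$
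defines $f\lambda\in M(\Omega,E^*)$ by
$\langle f\lambda,u\rangle=\int\langle f,u\rangle\,d\lambda$. One has
$|f\lambda|=\|f(\cdot)\|\lambda$, and every $m$ whose variation is absolutely
continuous with respect to $\lambda$ is of this form. We call $H\subset\Lw$ a
(V)-subset if $\{f\lambda:f\in H\}$ is one, and uniformly integrable if
$\{\|f(\cdot)\|:f\in H\}$ is. Both properties pass to the convex hull.

\begin{prop}\label{ui}
Every {\rm(V)}-subset of $M(\Omega,E^*)$ has the form $\{f\lambda:f\in H\}$ for
some Radon probability $\lambda$ and some uniformly integrable $H\subset\Lw$.
\end{prop}

\begin{proof}
Let $W$ be the (V)-subset and let $(U_k)$ be disjoint open sets. If
$\|u_k\|\le1$ and $u_k$ vanishes off $U_k$, then $\sum u_k$ is WUC. So
\eqref{var} gives $\sup_{m\in W}|m|(U_k)\to0$. By the theorems of Grothendieck
and Bartle--Dunford--Schwartz \cite[Chapter VII]{D}, a bounded set of Radon
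measures that tends to zero uniformly on every disjoint sequence of open sets
has uniformly integrable densities with respect to some Radon probability.
Apply this to $\{|m|:m\in W\}$.
\end{proof}

From now on $\lambda$ is a Radon probability on $\Omega$. A map into a countable
set is called Borel if its fibres are Borel sets. The first lemma allows such
maps as test functions.

\begin{lem}\label{borel}
Let $H\subset\Lw$ be a uniformly integrable {\rm(V)}-subset. Let
$u_k:\Omega\to D$ be Borel maps such that $(u_k(\omega))_{k\ge1}$ is admissible
for every $\omega$. Then
$\sup_{f\in H}|\int\langle f,u_k\rangle\,d\lambda|\to0$.
\end{lem}

\begin{proof}
Fix $\eps>0$. By regularity and uniform integrability, there is a compact set
$K$ on which every $u_k$ is continuous with finite range, and such that
$\int_{\Omega\setminus K}\|f\|\,d\lambda\le\eps$ for all $f\in H$. Extend
$u_k|_K$ to $w_k\in C(\Omega,E)$ by Tietze's theorem. The set
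\[
U_k=\{\omega:(w_1(\omega),\dots,w_k(\omega))\text{ is admissible}\}
\]
is open and contains $K$. Take a continuous $\theta_k:\Omega\to[0,1]$ equal to
$1$ on $K$ and to $0$ off $U_k$, and put $v_k=\theta_kw_k$.

Each tuple $(v_1(\omega),\dots,v_n(\omega))$ is admissible: either it is zero,
or $\omega\in U_k$ for the last $k\le n$ with $\theta_k(\omega)\ne0$. Hence
$\sum v_k$ is WUC in $C(\Omega,E)$ and $\|v_k\|\le1$. Since $v_k=u_k$ on $K$,
\[
\limsup_k\sup_{f\in H}\Big|\int\langle f,u_k\rangle\,d\lambda\Big|
\le\lim_k\sup_{f\in H}|\langle f\lambda,v_k\rangle|+2\eps=2\eps.\qedhere
\]
\end{proof}

\begin{lem}\label{null}
If $(g_n)$ is uniformly integrable in $\Lw$ and $g_n(\omega)\to0$ weakly for
almost every $\omega$, then $g_n\lambda\to0$ weakly in $M(\Omega,E^*)$.
\end{lem}

\begin{proof}
Let $\Phi\in M(\Omega,E^*)^*$ with $\|\Phi\|\le1$. The additive set function
$A\mapsto\Phi(\chi_Ag_n\lambda)$ is dominated by $\int_A\|g_n\|\,d\lambda$, so
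it has a density $\varphi_n\in L^1(\lambda)$. For every finitely supported
rational sequence $(c_n)$, comparing integrals over all Borel sets gives
\[
\Big|\sum c_n\varphi_n(\omega)\Big|\le\Big\|\sum c_ng_n(\omega)\Big\|
\quad\text{a.e.}
\]
Off one null set this holds for all rational, and hence all real, finitely
supported $(c_n)$. For such $\omega$, the Hahn--Banach theorem gives
$x^{**}\in E^{**}$ with $\varphi_n(\omega)=\langle x^{**},g_n(\omega)\rangle$
for all $n$. Thus $\varphi_n\to0$ a.e. As $|\varphi_n|\le\|g_n(\cdot)\|$ a.e.,
Vitali's theorem yields $\Phi(g_n\lambda)=\int\varphi_n\,d\lambda\to0$.
\end{proof}

For sequences $g=(g_n)$ and $h=(h_n)$ in a convex set, write $h\ll g$ if
$h_n\in\conv\{g_i:i\ge n\}$ for all large $n$. This relation is reflexive and
transitive. The next proposition is the main step.

\begin{prop}\label{key}
Let $H\subset\Lw$ be a convex, uniformly integrable {\rm(V)}-subset, and let $f$
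be a sequence in $H$. There is a sequence $g\ll f$ in $H$ such that
$\{g_n(\omega):n\ge1\}$ is a {\rm(V)}-subset of $E^*$ for almost every $\omega$.
\end{prop}

The sequence $g$ will come from the following diagonal argument, in which all
sequences are taken in the convex set $H$.

\begin{lem}\label{stab}
Let $\mathcal F$ be a countable family of functions $F:H^{\mathbb N}\to[0,1]$,
each satisfying $F(h)\le F(g)$ whenever $h\ll g$. For every $f$ there is
$g\ll f$ such that $F(h)=F(g)$ for all $h\ll g$ and all $F\in\mathcal F$.
\end{lem}

\begin{proof}
List $\mathcal F$ as $F_1,F_2,\dots$, repeating each member infinitely often.
Put $g^0=f$ and choose $g^j\ll g^{j-1}$ with
\[
F_j(g^j)\le\inf\{F_j(h):h\ll g^{j-1}\}+1/j.
\]
Changing finitely many terms of $g^j$ does not affect $F_j(g^j)$, so we may
require $g^j_n\in\conv\{g^{j-1}_i:i\ge n\}$ for all $n$. Then $g=(g^n_n)_n$
satisfies $g\ll g^j$ for every $j$. If $h\ll g$, then
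$F_j(h)\le F_j(g)\le F_j(g^j)\le F_j(h)+1/j$ for every $j$, and the conclusion
follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
Let $S$ be the countable set of finite admissible sequences in $D$, including
the empty sequence. For $g\in H^{\mathbb N}$, $s\in S$ and rational $\delta>0$,
let $A(g,s,\delta)$ be the set of $\omega$ for which there is a sequence $(x_k)$
in $D$, called a \emph{witness}, such that
\[
(s,x_1,x_2,\dots)\text{ is admissible}\quad\text{and}\quad
\limsup_{k\to\infty}\,\sup_{n\ge k}\,\langle g_n(\omega),x_k\rangle>\delta .
\]
These sets have three properties.
\begin{enumerate}
\item[(a)] If $h\ll g$, then $A(h,s,\delta)\subset A(g,s,\delta)$.
\item[(b)] If $\omega\in A(g,s,\delta)$, then for infinitely many $n$ there is
$x\in D$ with $(s,x)\in S$, $\omega\in A(g,(s,x),\delta)$ and
$\langle g_n(\omega),x\rangle>\delta$.
\item[(c)] If $\{g_n(\omega):n\ge1\}$ is not a (V)-subset, then
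$\omega\in A(g,\emptyset,\delta)$ for some $\delta$.
\end{enumerate}
For (a), the same witness serves. For (b), there are arbitrarily large $k$ and
$n\ge k$ with $\langle g_n(\omega),x_k\rangle>\delta$. Take $x=x_k$, and obtain
the new witness by replacing $x_1,\dots,x_k$ with zeros. For (c), take a WUC
series $\sum y_k$ on which the (V)-condition fails. Since
$\langle g_n(\omega),y_k\rangle\to0$ for each fixed $n$, we may pass to a
subseries, change signs and rescale so that $(2y_k)$ is admissible and
$\langle g_{n_k}(\omega),y_k\rangle>2\delta$ for some rational $\delta>0$ and
some $n_k\ge k$. Any $x_k\in D$ with $\|x_k-y_k\|<2^{-k-1}$ and
$\langle g_{n_k}(\omega),x_k\rangle>2\delta$ form a witness.

\medskip\noindent{\bf Choice of $g$.}
Let $\lambda^*$ denote outer measure. By (a), Lemma~\ref{stab} applies to the
functions $g\mapsto\lambda^*(A(g,s,\delta))$; let $g\ll f$ be the sequence it
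provides. By (c), it suffices to show that $\lambda^*(A(g,\emptyset,\delta))=0$
for every $\delta$. Suppose this fails for some $\delta$, which we now fix.

Choose Borel sets $B_s\supset A(g,s,\delta)$ with
$\lambda(B_s)=\lambda^*(A(g,s,\delta))$. Appending a zero to $s$ does not change
$A(g,s,\delta)$, so we may take $B_{(s,0)}=B_s$. For $\omega\in B_s$ and
$x^*\in E^*$ put
\[
D_s(\omega)=\{x\in D:(s,x)\in S,\ \omega\in B_{(s,x)}\},\qquad
p_s(\omega,x^*)=\sup_{x\in D_s(\omega)}\langle x^*,x\rangle .
\]
The set $D_s(\omega)$ contains $0$ and lies in the unit ball. Thus
$p_s(\omega,\cdot)$ is convex and $0\le p_s(\omega,x^*)\le\|x^*\|$. For every
$h\ll g$ and $s\in S$ we have
\begin{equation}\label{large}
\limsup_{n\to\infty}p_s(\omega,h_n(\omega))\ge\delta
\quad\text{for almost every }\omega\in B_s .
\end{equation}
Indeed, the subset of $B_s$ where the inequality holds is Borel, because $D$ is
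countable. It contains $A(h,s,\delta)$, by (b) applied to $h$ and by (a). Its
measure is therefore at least $\lambda^*(A(h,s,\delta))$, which equals
$\lambda(B_s)$ by the choice of $g$.

\medskip\noindent{\bf Construction of the series.}
Let $B=B_\emptyset$, so that $\lambda(B)>0$. We construct Borel maps
$u_k:B\to D$ such that, with $s_k(\omega)=(u_1(\omega),\dots,u_k(\omega))$,
\begin{gather}
s_k(\omega)\in S\quad\text{and}\quad\omega\in B_{s_k(\omega)}
\quad\text{for all }\omega\in B,\label{stay}\\
\sup_n\int_B\langle g_n,u_k\rangle\,d\lambda\ge\frac{\delta}{3}\lambda(B).
\label{gain}
\end{gather}
Condition \eqref{stay} holds for $s_0=\emptyset$. Given $s_k$, define Borel
functions on $B$ by
\[
q_n(\omega)=p_{s_k(\omega)}(\omega,g_n(\omega)).
\]
They are uniformly integrable. By the Dunford--Pettis and Mazur theorems, there
are finite convex combinations $r_n=\sum_{i\ge n}a_{ni}q_i$ that converge in
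$L^1(B)$ and almost everywhere to some $r$. Put $h_n=\sum_{i\ge n}a_{ni}g_i$.
Then $h\ll g$, and by convexity
$r_n(\omega)\ge p_{s_k(\omega)}(\omega,h_n(\omega))$. Since $S$ is countable,
\eqref{large} and \eqref{stay} give $r\ge\delta$ a.e.\ on $B$. Hence
$\int_Bq_n\,d\lambda>\frac23\delta\lambda(B)$ for some $n$. Fix this $n$, and
let $u_{k+1}(\omega)$ be the first $x\in D_{s_k(\omega)}(\omega)$, in the
enumeration of $D$, with
\[
\langle g_n(\omega),x\rangle>q_n(\omega)-\delta/3 .
\]
Then $u_{k+1}$ is Borel, and \eqref{stay} and \eqref{gain} hold for $k+1$.

Extend each $u_k$ by zero off $B$. By \eqref{stay}, the sequence
$(u_k(\omega))_k$ is admissible for every $\omega$, so \eqref{gain} contradicts
Lemma~\ref{borel}.
\end{proof}

\section{Main theorem}

\begin{thm}[Randrianantoanina \cite{R1}]\label{main}
For a nonempty compact Hausdorff space $\Omega$ and a real or complex separable
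Banach space $E$, property {\rm(V)} holds for $C(\Omega,E)$ if and only if it
holds for $E$.
\end{thm}

\begin{proof}
For a complex space $X$, the map $x^*\mapsto\operatorname{Re}x^*$ identifies
$X^*$ with the dual of the underlying real space, and it respects weak
compactness and (V)-subsets. By Proposition~\ref{pel} we may therefore assume
that the scalars are real. Property (V) passes to quotients, and evaluation at a
point maps $C(\Omega,E)$ onto $E$. This gives one implication.

Assume that $E$ has property (V), and let $W$ be a (V)-subset of
$M(\Omega,E^*)$. Passing to the weak* closure, we may suppose that $W$ is weak*
compact. By Proposition~\ref{pel}, it is enough to show that the weak and weak*
topologies agree on $W$. If they do not, there are a net $(m_\alpha)$ in $W$
with weak* limit $m$ and a functional $\Phi\in M(\Omega,E^*)^*$ such that
$\Phi(m_\alpha-m)\ge1$ for all $\alpha$. By Proposition~\ref{ui}, we can write
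$m_\alpha-m=\psi_\alpha\lambda$ with $(\psi_\alpha)$ uniformly integrable. Then
$H=\conv\{\psi_\alpha\}$ is a uniformly integrable (V)-subset of $\Lw$, and
\begin{equation}\label{sep}
\Phi(\psi\lambda)\ge1\quad\text{for all }\psi\in H .
\end{equation}

For $x\in E$, the net $\langle\psi_\alpha(\cdot),x\rangle$ lies in a weakly
compact subset of $L^1(\lambda)$ and tends to zero against every continuous
function. Since $C(\Omega)$ separates the points of $L^1(\lambda)$, this net is
weakly null. Write $D=\{d_1,d_2,\dots\}$. Mazur's theorem in $L^1(\lambda)^n$
gives $f_n\in H$ with
\[
\sum_{i\le n}\int|\langle f_n,d_i\rangle|\,d\lambda<2^{-n}.
\]
So for almost every $\omega$ we have $\langle f_n(\omega),d\rangle\to0$ for all
$d\in D$.

Take $g\ll f$ as in Proposition~\ref{key}. For almost every $\omega$, we still
have $\langle g_n(\omega),d\rangle\to0$ for all $d\in D$, and
$\{g_n(\omega):n\ge1\}$ is a (V)-subset of $E^*$. This set is relatively weakly
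compact because $E$ has property (V). The only possible weak cluster point of
$(g_n(\omega))$ is $0$, so $g_n(\omega)\to0$ weakly. Lemma~\ref{null} now gives
$\Phi(g_n\lambda)\to0$, contrary to \eqref{sep}.
\end{proof}

\begin{remark}
Property (V) of $E$ enters only in the last paragraph; Proposition~\ref{key}
holds for every separable $E$. Its proof depends on the countability of $S$, and
we make no claim about nonseparable $E$. For applications of Theorem~\ref{main}
to spaces of compact operators and to Bochner spaces, see \cite{R1}.
\end{remark}

\end{document}
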